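# The Cahn–Hilliard equation on an evolving surface at critical mass: sharp existence criteria and optimal separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caetano and Elliott proved that the Cahn–Hilliard equation on an evolving surface, with logarithmic or double obstacle potential, is well posed if the mean value $m(t)$ of the solution satisfies $\max|m|<1$. They asked whether solutions continue through times at which $|m|=1$. We answer this with necessary and sufficient conditions. Under their assumptions, the logarithmic problem has a weak solution in their sense if and only if $|m|\le 1$ and $\log(1-|m|)\in L^2(0,T)$. If the velocities are log-Hölder continuous in time, the obstacle problem has one if and only if $|m|\le1$. For velocities that are Lipschitz in time, we prove that $1\pm u$ is pointwise comparable to $1\pm m$ in the logarithmic case, uniformly through the critical times, and we find the limiting profile of the vanishing phase.

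## 1. Introduction

### 1.1 The problem

We keep the assumptions of Caetano and Elliott [CE]. Let $\Gamma_0\subset\mathbb R^3$ be a closed, connected, oriented $C^2$ surface. Let $\Gamma(t)=\Phi_t(\Gamma_0)$, where $\Phi_t$ is the flow of $V\in C([0,T];C^2(\mathbb R^3;\mathbb R^3))$. Put $h=\nabla_\Gamma\cdot V$, and let $b$ be a bounded measurable tangential field (it is $V_\tau-V_a$ in [CE]). The system is
$$
\partial^\bullet u+hu-\nabla_\Gamma\cdot(ub)=\Delta_\Gamma w,\qquad w+u+\Delta_\Gamma u\in\beta_\theta(u),\qquad u(0)=u_0 .
$$
For $0<\theta<1$ (logarithmic potential), $\beta_\theta=\theta\psi'=\theta\operatorname{artanh}$ with domain $(-1,1)$, where
$$
\psi(r)=\tfrac12\big[(1+r)\log(1+r)+(1-r)\log(1-r)\big],\qquad |r|\le 1 .
$$
For $\theta=0$ (double obstacle potential), $\beta_0$ is the subdifferential of the indicator function of $[-1,1]$.

We pull everything back to $M=\Gamma_0$. This gives a metric $g(t)$ and an area measure $d\mu_t=J\,d\mu_0$, with $g$ and $J$ of class $C^1([0,T];C^1(M))$ and $\partial_tJ=hJ$. Integrals $\int$, means $\bar\phi$, the operators $\nabla,\Delta$, and the norms $\|\cdot\|_p$ and $\|\cdot\|=\|\cdot\|_2$ refer to $g(t)$. We write $H^1=H^1(M)$, $H^{-1}=(H^1)^*$ and
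$$
K=\{\eta\in H^1:|\eta|\le1\}.
$$

**Definition.** Let $u_0\in K$. A *solution* is a pair $(u,w)$ with the following properties.

- $u\in L^\infty(0,T;H^1)\cap H^1(0,T;H^{-1})$ and $u(0)=u_0$.
- $w:(0,T)\to H^1$ is measurable and $\nabla w\in L^2(0,T;L^2)$.
- For a.e. $t$ we have $u(t)\in H^2$ and
$$
\frac d{dt}\int u\eta=-\int(\nabla w+ub)\cdot\nabla\eta\quad\text{for all }\eta\in H^1,\tag{1}
$$
$$
\xi:=f+\Delta u\in\beta_\theta(u)\ \text{ a.e. on }M,\qquad\text{where } f:=w+u.\tag{2}
$$

A *CE-solution* is a solution with $w\in L^2(0,T;H^1)$.

The two notions differ only in the time integrability of the mean $\bar w$. By Lemma 4 below, CE-solutions are exactly the weak solutions of [CE].

Taking $\eta=1$ in (1) shows that the mean of $u$ is prescribed by the data:
$$
\bar u(t)=m(t):=\frac1{|\Gamma(t)|}\int_{\Gamma_0}u_0,\qquad m'=-m\bar h .
$$

### 1.2 Previous results

The existence theorem below is the only result of [CE] that we use. Numbering follows the arXiv version.

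**Theorem CE** ([CE, Theorems 5.14 and 5.29]). *If $0\le\theta<1$, $u_0\in K$ and $\max_{[0,T]}|m|<1$, there is a unique CE-solution.*

Caetano and Elliott also show that the following condition is necessary:

**(A)** $|m|\le1$ on $[0,T]$ and, if $\theta>0$, $|m|<1$ a.e.

Their estimates degenerate as $\max|m|\to1$. In [CE, Section 8] they leave open the continuation through a time with $|m|=1$, the data $u_0\equiv\pm1$, and data not in $H^1$.

Caetano, Elliott, Grasselli and Poiatti [CEGP] proved strict separation for $\theta>0$: if the velocities are $C^1$ in time and $\max|m|<1$, then $|u|\le1-\delta$ on $[\tau,T]$, for some $\delta>0$ depending on $\tau$ and the data. The condition $\max|m|<1$ is also assumed in the later work [ES].

On a fixed domain, Grasselli, Scarpa and Signori [GSS] start from a pure phase, with a reaction term that moves the mean away from it at a linear rate. They obtain a chemical potential in $L^p(0,T;H^1)$ for $p<2$. I know of no earlier result in which the mean reaches a pure phase during the evolution.

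### 1.3 New results

We use one more condition on $m$:

**(B)** $|m|\le1$ on $[0,T]$ and $\log(1-|m|)\in L^2(0,T)$.

Some statements need time regularity of the pulled-back coefficients:

**(H)** $\|h(t)-h(s)\|_\infty+\|b(t)-b(s)\|_\infty\le C/\log(e+|t-s|^{-1})$.

**(L)** $\|h(t)-h(s)\|_\infty+\|b(t)-b(s)\|_\infty\le C|t-s|$.

Hölder continuity in time, of any order, implies (H). The assumptions of [CEGP] imply (L).

Put $q=\theta\operatorname{artanh}m$ if $\theta>0$, and $q=0$ if $\theta=0$. For $d$ of mean zero, let $\|d\|_*=\sup\{\int d\,\eta:\|\nabla\eta\|\le1\}$.

**Theorem 1 (sharp well-posedness).** *Let $u_0\in K$.*

*(a) For $0<\theta<1$, a CE-solution exists if and only if (B) holds. For $\theta=0$, (B) is sufficient.*

*(b) Assume (H), and let $0\le\theta<1$. A solution exists if and only if (A) holds, and it can then be chosen with*
$$
w-q\in L^2(0,T;H^1).
$$
*In particular, the obstacle problem has a CE-solution if and only if $|m|\le1$.*

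*(c) Let $(u_i,w_i)$, $i=1,2$, be solutions with parameters $\theta_i\in[0,1)$ and the same mass. Then $d=u_1-u_2$ satisfies*
$$
\sup_{[0,T]}\|d\|_*^2+\int_0^T\|\nabla d\|^2dt\le C\big(\|d(0)\|_*^2+|\theta_1-\theta_2|\big),\tag{3}
$$
*with $C$ independent of the initial data and of $\theta_1,\theta_2$. Hence $u$ and $\nabla w$ are unique. So is $w$, except at times with $|m|=1$ when $\theta=0$.*

Part (a) contains Theorem CE and needs no additional assumption. Estimate (3) also gives the deep quench limit $\theta\to0$ at the rate $\sqrt\theta$, through critical times. I do not know whether (H) can be dropped in (b).

For the second theorem, let $\Pi(t)$ be the mean-zero weak solution of $\Delta\Pi=h-\bar h-\operatorname{div}b$, that is,
$$
\int\nabla\Pi\cdot\nabla\eta=-\int(h-\bar h)\eta-\int b\cdot\nabla\eta\qquad(\eta\in H^1).\tag{4}
$$

**Theorem 2 (optimal separation).** *Assume (L) and $0<\theta<1$. Let $0<\tau<T'\le T$, where $T'=T$ is allowed only if $|m(T)|<1$. Every solution satisfies $\|w-q\|_{L^\infty(\tau,T';H^1)}\le C$ and, for all $t\in[\tau,T']$ and both signs,*
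$$
C^{-1}\big(1\pm m(t)\big)\le 1\pm u(t,\cdot)\le C\big(1\pm m(t)\big)\quad\text{a.e. on }M.\tag{5}
$$
*If $0\le m(t)<1$, then also*
$$
\left\|\frac{1-u}{1-m}-\frac{e^{-2\Pi/\theta}}{\overline{e^{-2\Pi/\theta}}}\right\|\le C(1-m)^{1/4}\quad\text{at time }t.\tag{6}
$$
*If $T'<T$, the constant $C$ is independent of $u_0$. If $T'=T$, it depends on $u_0$ only through a lower bound for $1-|m(T)|$.*

For $\max|m|<1$, (5) gives the separation theorem of [CEGP]. The order of both bounds in (5) is optimal, since $1\pm u$ has mean $1\pm m$.

**Corollary 3 (rough data).** *Let $u_0$ be measurable with $|u_0|\le1$. Assume either (B), or (A) and (H). Then there is a pair $(u,w)$ with $u(t)\to u_0$ in $H^{-1}$ as $t\downarrow0$ which, for every $\tau\in(0,T)$, is a solution on $[\tau,T]$ with $w-q\in L^2(\tau,T;H^1)$. The function $u$ is unique.*

The proofs rest on an energy estimate that does not degenerate as $|m|\to1$. We measure the energy relative to the constant state $m$, subtract an average of $m\Pi$ from the chemical potential, and use the weight $\log(e/(1-|m|))$.

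## 2. Preliminaries

The norms given by different $g(t)$ are uniformly equivalent. The standard elliptic estimates in $H^2$ and in $H^{1,4}$ (one derivative in $L^4$) hold uniformly in $t$. So do the embeddings $H^{1,4}\subset L^\infty$ and $H^2\subset C^{1/2}$, and Trudinger's inequality [T]:
$$
\|\phi-\bar\phi\|_p\le C\sqrt p\,\|\nabla\phi\|\qquad(2\le p<\infty).\tag{7}
$$

Let $X=H^1/\mathbb R$, and define $A(t):X\to X^*$ by $\langle A\phi,\eta\rangle=\int\nabla\phi\cdot\nabla\eta$. Then $A$ and $A^{-1}$ are $C^1$ in operator norm. Set $\|U\|_*^2=\langle U,A^{-1}U\rangle$. This agrees with the earlier notation when $U$ is the functional $\eta\mapsto\int d\,\eta$. For $U\in H^1(0,T;X^*)$, the product rule gives
$$
\frac12\frac d{dt}\|U\|_*^2\le\langle U',A^{-1}U\rangle+C\|U\|_*^2.\tag{8}
$$

The next lemma is standard. It concerns a fixed time.

**Lemma 4.** *Let $u\in K$ and $f\in H^1$. Then $u\in H^2$ and $\xi=f+\Delta u\in\beta_\theta(u)$ a.e. if and only if*
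$$
\int\nabla u\cdot\nabla(\eta-u)+\theta\int\big(\psi(\eta)-\psi(u)\big)\ge\int f(\eta-u)\qquad\text{for all }\eta\in K.\tag{9}
$$
*In that case, for all $c\in\mathbb R$ and $2\le p<\infty$,*
$$
\|\xi-c\|_p\le\|f-c\|_p,\qquad\|\Delta u\|^2\le\|\nabla f\|\,\|\nabla u\|.\tag{10}
$$

*Proof.* The inclusion implies (9) by convexity.

Conversely, assume (9). Let $\beta^\sigma$ be the Yosida approximation of $\beta_\theta$, and let $u_\sigma\in H^2$ solve
$$
u_\sigma-\Delta u_\sigma+\xi_\sigma=f+u,\qquad\xi_\sigma=\beta^\sigma(u_\sigma).
$$
Testing with $u_\sigma$ and with $\xi_\sigma$ bounds $\xi_\sigma$ in $L^2$ and $u_\sigma$ in $H^1$, hence in $H^2$. Along a subsequence, $u_\sigma\to\tilde u$ weakly in $H^2$, strongly in $H^1$ and uniformly, and $\xi_\sigma\rightharpoonup\xi$ in $L^2$. By maximal monotonicity, $\xi\in\beta_\theta(\tilde u)$.

Thus $\tilde u$ satisfies (9) with $f+u-\tilde u$ in place of $f$. Testing each inequality with the other function and adding gives $\|\nabla(u-\tilde u)\|^2+\|u-\tilde u\|^2\le0$. So $\tilde u=u$.

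Finally, test with $|\xi_\sigma-c|^{p-2}(\xi_\sigma-c)$, which is a nondecreasing function of $u_\sigma$, and with $-\Delta u_\sigma$. This gives
$$
\|\xi_\sigma-c\|_p\le\|f-c+u-u_\sigma\|_p,\qquad\|\Delta u_\sigma\|^2\le\int\nabla(f+u-u_\sigma)\cdot\nabla u_\sigma .
$$
Letting $\sigma\to0$ proves (10). ∎

In [CE], the second equation is imposed weakly for $\theta>0$, and as (9) for $\theta=0$. In both cases it follows from (2) and implies (9). So the formulations agree.

The map $(u,w)\mapsto(-u,-w)$ preserves solutions, and $m$ does not change sign. **We therefore assume $m\ge0$ from now on.**

## 3. An estimate that is uniform in the mass

In this section $(u,w)$ is a CE-solution with $0\le m<1$ on $[0,T]$. Constants depend only on $\Gamma_0,V,b,T$, and not on $u_0$ or $\theta$. Set
$$
\varepsilon=1-m,\qquad\ell=\log(e/\varepsilon),\qquad v=u-m .
$$
Then $\ell\ge1$, $\varepsilon\ell\le1$, $|m'|\le C$ and $\ell'=m'/\varepsilon$.

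### 3.1 The corrector

The $H^{1,4}$ estimate for (4) gives $\|\Pi\|_{H^{1,4}}\le C$. We choose a function $W\in C^1([0,T];H^{1,4})$ with $\|W\|_{H^{1,4}}\le C$, and put
$$
\omega=\|\nabla(W-m\Pi)\|^2+\varepsilon\|\partial_tW\|_\infty .
$$

If no time regularity is assumed, we take $W=0$.

Under (H) or (L), subtract the equations (4) at two times and use the $H^{1,4}$ estimate again. This shows that $W_*:=m\Pi$, as a map into $H^{1,4}$, has the same modulus of continuity as $h$ and $b$, up to a constant. Extend $W_*$ by $W_*(T)$ beyond $T$, and take
$$
W(t)=\frac1{\varepsilon(t)}\int_t^{t+\varepsilon(t)}W_*(s)\,ds .
$$
Differentiating gives
$$
\varepsilon\,\partial_tW=W_*(t+\varepsilon)-W_*(t)+\varepsilon'\big(W_*(t+\varepsilon)-W(t)\big).
$$
Hence $W-W_*$ and $\varepsilon\,\partial_tW$ are bounded in $H^{1,4}$ by a constant times the modulus evaluated at $\varepsilon$. Since $\log(e+1/\varepsilon)\ge\ell/2$, we obtain
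$$
\omega\le C\ \text{ always},\qquad\omega\le C/\ell\ \text{ under (H)},\qquad\omega+\|W-\Pi\|_\infty\le C\varepsilon\ \text{ under (L)}.\tag{11}
$$

Define
$$
z=f-W,\qquad Z=\|\nabla z\|,\qquad\Lambda=1+\sqrt\ell\,Z .
$$
By (1), (4) and $m'=-m\bar h$,
$$
\frac d{dt}\int v\eta=-\int j\cdot\nabla\eta\quad(\eta\in H^1),\qquad j:=\nabla f-\nabla u-m\nabla\Pi+vb.\tag{12}
$$

Let $B=\theta(\psi(u)-\psi(m))-qv$. It is nonnegative by convexity. Since $\int v=0$, the relative energy is
$$
\mathcal E:=\tfrac12\|\nabla u\|^2+\theta\int\big(\psi(u)-\psi(m)\big)=\tfrac12\|\nabla u\|^2+\int B .
$$

### 3.2 Estimates at a fixed time

The bound on $\bar f$ in the next proof is a relative-energy version of an inequality in [GSS], which refines one in [MZ].

**Lemma 5.** *For a.e. $t$,*
$$
\|v\|_1+\|v\|^2\le C\varepsilon,\qquad\mathcal E+\int|v|\,|f-q|\le C\varepsilon\Lambda,\tag{13}
$$
$$
\|f-q\|_{H^1}+\|u\|_{H^2}+\|\partial_tu\|_{H^{-1}}\le C\Lambda,\qquad\|j-\nabla z\|^2\le C(\omega+\varepsilon\Lambda).\tag{14}
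$$

*Proof.* Since $v\le\varepsilon$ and $\int v=0$, we have $\|v\|_1=2\int\max(v,0)\le C\varepsilon$. Together with $|v|\le2$, this gives the first bound.

Take $p=2\ell$, with conjugate exponent $p'$. Then $\|v\|_{p'}\le C\varepsilon^{1-1/p}\le C\varepsilon$. By (7) and $|W|\le C$,
$$
\int|v|\,|f-\bar f|\le\|v\|_{p'}\|z-\bar z\|_p+C\|v\|_1\le C\varepsilon\Lambda.\tag{15}
$$

Now take the constant $\eta=m+s$ in (9), where $|s|=\varepsilon/2$. Rearranging gives
$$
\mathcal E+s|\Gamma(t)|(\bar f-q)\le\int v(f-\bar f)+\theta|\Gamma(t)|\big(\psi(m+s)-\psi(m)-s\psi'(m)\big).
$$
Between $m$ and $m+s$ we have $\psi''(r)=(1-r^2)^{-1}\le2/\varepsilon$. So the right side is at most $C\varepsilon\Lambda$. Choose the sign of $s$ so that $s(\bar f-q)\ge0$. We obtain
$$
\mathcal E\le C\varepsilon\Lambda,\qquad|\bar f-q|\le C\Lambda .
$$
With (15), this proves (13).

The first estimate in (14) follows from Poincaré's inequality, (10) and (1). The second follows from (13) and $j-\nabla z=\nabla(W-m\Pi)-\nabla u+vb$. ∎

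### 3.3 The differential inequality

Let $E_t(\eta)=\int(\frac12|\nabla\eta|^2+\theta\psi(\eta))$, computed in the metric $g(t)$. Write $\langle\dot u,\eta\rangle=\langle\partial_tu,J\eta\rangle$, where the pairing on the right extends the inner product of $L^2(\mu_0)$.

**Lemma 6.** *The function $E(t):=E_t(u(t))$ agrees a.e. with an absolutely continuous function on $[0,T]$. That function has value at most $E_0(u_0)$ at $t=0$, and its derivative is*
$$
\langle\dot u,f\rangle+(\partial_tE_t)(u)=\langle\dot u,f\rangle+\theta\int h\psi(u)+O(\|\nabla u\|^2).
$$

*Proof.* Extend $u$ and $g$ constantly outside $[0,T]$. Using (9) at time $t$ with $\eta=u(t+s)$, we get
$$
E(t+s)-E(t)\ge\int f(t)\big(u(t+s)-u(t)\big)\,d\mu_t+(E_{t+s}-E_t)(u(t+s)).
$$
Divided by $s$, the right side converges in $L^1(0,T)$ to the stated expression as $s\to0$. Indeed, difference quotients of $u$ converge in $L^2(0,T;H^{-1})$, translates of $u$ converge in $L^2(0,T;H^1)$, and $Jf\in L^2(0,T;H^1)$.

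Using both signs of $s$ identifies the distributional derivative of $E$. Taking $s<0$ and integrating over $(0,t)$ gives $E(t)\le E_0(u_0)+\int_0^tE'$ for a.e. $t$. ∎

We use this representative of $E$ from now on. Put
$$
Y=\mathcal E-\int vW,\qquad N=\int(hv-m')(f-q).
$$
By Lemma 5,
$$
\tfrac12\|\nabla u\|^2-C\varepsilon\le Y\le C\varepsilon\Lambda,\qquad|N|\le C(\varepsilon+|m'|)\Lambda.\tag{16}
$$

**Proposition 7.** *Almost everywhere in $(0,T)$,*
$$
Y'+\tfrac34Z^2\le C\big((\varepsilon+|m'|)\Lambda+\omega\big),\tag{17}
$$
$$
(\ell Y)'+\tfrac12\ell Z^2\le CG,\qquad G:=1+\ell^2|m'|^2+\ell\omega.\tag{18}
$$

*Proof.* Since $\mathcal E=E-\theta|\Gamma(t)|\psi(m)$, Lemma 6 gives
$$
\mathcal E'=\langle\dot u,f\rangle-|\Gamma(t)|\,qm'+\theta\int h\big(\psi(u)-\psi(m)\big)+O(\|\nabla u\|^2).
$$
By (12),
$$
\langle\dot u,f\rangle=\int(m'-hv)f-\int j\cdot\nabla f,\qquad\frac d{dt}\int vW=\int v\,\partial_tW-\int j\cdot\nabla W .
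$$
Combining these three identities,
$$
Y'+\int j\cdot\nabla z=-N+\int hB-\int v\,\partial_tW+O(\|\nabla u\|^2).
$$
The possibly large quantity $q$ now appears only through $f-q$ and $B$. By (13) and (16), the right side is at most $C((\varepsilon+|m'|)\Lambda+\omega)$. On the left,
$$
\int j\cdot\nabla z\ge\tfrac34Z^2-\|j-\nabla z\|^2 .
$$
With (14), this proves (17).

By (16), $|\ell'Y|\le C|m'|\Lambda$. Multiply (17) by $\ell$ and use $\varepsilon\ell\le1$:
$$
(\ell Y)'+\tfrac34\ell Z^2\le C(1+\ell|m'|)(1+\sqrt\ell\,Z)+C\ell\omega .
$$
Young's inequality gives (18). ∎

**Lemma 8.** *We always have $\int_0^TG\,dt\le C\int_0^T\ell^2\,dt$. Under (H), $\int_0^TG\,dt\le C$.*

*Proof.* The first claim follows from (11).

Assume (H). Then $\ell\omega\le C$, and $m'=-m\bar h$ has the modulus of continuity $\kappa(r)=C/\log(e+1/r)$. For $0<r\le\min(t,T-t)$,
$$
0\le\varepsilon(t\pm r)\le\varepsilon(t)\mp r\,m'(t)+r\kappa(r),
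$$
and so
$$
|m'(t)|\le\varepsilon(t)/r+\kappa(r).\tag{19}
$$
If $\sqrt{\varepsilon(t)}\le\min(t,T-t)$, take $r=\sqrt{\varepsilon(t)}$ to get $\ell|m'|\le C$. Otherwise $\ell(t)\le1+2|\log\min(t,T-t)|$, and this bound is square integrable. ∎

Integrate (18) and use (14) and (16). The result is
$$
\sup_{[0,T]}\|u\|_{H^1}^2+\int_0^T\Big(\|f-q\|_{H^1}^2+\|\partial_tu\|_{H^{-1}}^2\Big)dt\le C\Big(\ell(0)\mathcal E_0+\int_0^TG\,dt\Big),\tag{20}
$$
where $\mathcal E_0$ is the relative energy of $u_0$.

There is also a version without $\mathcal E_0$. Since $2t\ell|Y|\le Ct\Lambda\le\frac14t^2\ell Z^2+C$, (18) gives $(t^2\ell Y)'+\frac14t^2\ell Z^2\le CG$. Hence
$$
\sup_{[\tau,T]}\|u\|_{H^1}^2+\int_\tau^T\Big(\|f-q\|_{H^1}^2+\|\partial_tu\|_{H^{-1}}^2\Big)dt\le\frac C{\tau^2}\int_0^TG\,dt.\tag{21}
$$

## 4. Proofs of Theorem 1 and Corollary 3

### Necessity

A solution has $|u|\le1$, and $|u|<1$ a.e. if $\theta>0$. Taking means gives (A).

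Now let $\theta>0$ and let $(u,w)$ be a CE-solution. The function $|\operatorname{artanh}|$ is convex on $(-1,1)$. By Jensen's inequality and (10),
$$
\theta\operatorname{artanh}m\le\overline{|\xi|}\le C\|f\|\in L^2(0,T).
$$
Since $2\operatorname{artanh}m\ge|\log(1-m)|$, (B) follows.

### Existence

Assume either (B), or (A) and (H). As in [GSS], we perturb the datum and leave the potential unchanged. For $0<\lambda<1$, Theorem CE gives a CE-solution $(u^\lambda,w^\lambda)$ with datum $\lambda u_0$ and mean $\lambda m$.

The right side of (20) is bounded independently of $\lambda$:

- The integral of $G^\lambda$ is bounded by Lemma 8. Under (B) we use $\ell^\lambda\le\ell\in L^2(0,T)$.
- If $m(0)<1$, then $\ell^\lambda(0)\le\ell(0)<\infty$ and $\mathcal E_0^\lambda\le E_0(u_0)$.
- If $m(0)=1$, then $u_0\equiv1$ and $\mathcal E_0^\lambda=0$.

By weak compactness and the Aubin–Lions–Simon lemma, along a sequence $\lambda\uparrow1$,
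$$
u^\lambda\to u\quad\text{in }C([0,T];L^2),\ \text{weakly-}*\text{ in }L^\infty(0,T;H^1),\ \text{weakly in }H^1(0,T;H^{-1}),
$$
$$
f^\lambda-q^\lambda\rightharpoonup\tilde f\quad\text{in }L^2(0,T;H^1).
$$
Condition (A) holds in both cases, so $q$ is finite a.e. Define $f=\tilde f+q$ and $w=f-u$. Then $|u|\le1$, $u(0)=u_0$ and $w-q\in L^2(0,T;H^1)$. Equation (1) passes to the limit, since it involves $w$ only through $\nabla w$.

Let $S\subset(0,T)$ be a measurable set on which $q$ is bounded. Since $0\le q^\lambda\uparrow q$, we have $f^\lambda\rightharpoonup f$ in $L^2(S;H^1)$. Fix $\eta\in K$ and integrate (9) for $u^\lambda$ over $S$. The term $\int_S\|\nabla u^\lambda\|^2dt$ is weakly lower semicontinuous, and all other terms converge. So the integrated inequality holds for $(u,f)$.

Letting $S$ vary, and letting $\eta$ run through a countable dense subset of $K$, we obtain (9) for a.e. $t$. Lemma 4 gives (2), so $(u,w)$ is a solution.

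If (B) holds or $\theta=0$, then $q\in L^2(0,T)$, and $(u,w)$ is a CE-solution. This proves (a) and (b).

### Stability and uniqueness

We follow the $H^{-1}$ argument of [BE, CE], which does not involve $\bar w$. Test the two inequalities (9) with each other's solution and add. Since $\psi$ is bounded,
$$
\int(f_1-f_2)\,d\ge\|\nabla d\|^2-C|\theta_1-\theta_2| .
$$
Let $U\in H^1(0,T;X^*)$ be the functional $\eta\mapsto\int d\,\eta$, and let $\phi=A^{-1}U$. By (1),
$$
\langle U',\phi\rangle=-\int(f_1-f_2)\,d+\|d\|^2-\int d\,b\cdot\nabla\phi .
$$
Use (8), $\|d\|^2\le\|d\|_*\|\nabla d\|$ and Young's inequality:
$$
\frac d{dt}\|d\|_*^2+\|\nabla d\|^2\le C\|d\|_*^2+C|\theta_1-\theta_2| .
$$
Gronwall's lemma gives (3). So $u$ is unique, and (1) determines $\nabla w$.

If $\theta>0$, (2) determines $w$. If $\theta=0$ and $m(t)<1$, the continuous function $u(t)$ takes the value $m(t)$, because $M$ is connected. Thus $\{|u(t)|<1\}$ is open and nonempty. On this set $w=-\Delta u-u$, which fixes the additive constant. This proves (c). ∎

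### Proof of Corollary 3

Smooth $u_0$ by the heat semigroup of $g(0)$. This gives $u_0^n\in K$ with the same mass and $u_0^n\to u_0$ in $L^2$.

By (3), the solutions $u^n$ constructed above form a Cauchy sequence in $C([0,T];H^{-1})$. By lower semicontinuity and Lemma 8, the left side of (21) is bounded for them, independently of $n$. The limit passage above, with a diagonal argument in $\tau$, gives existence.

For uniqueness, note that two such solutions have the same mass. Apply (3) on $[\tau,T]$ and let $\tau\downarrow0$. ∎

## 5. Proof of Theorem 2

By Theorem 1, every solution is a limit of the approximations $(u^\lambda,w^\lambda)$ from Section 4. The conclusions are stable under this limit, and $1-\lambda m(T)\ge1-m(T)$. So it suffices to treat a CE-solution with $0\le m<1$, provided the constants have only the stated dependence on $u_0$. By continuity of $u$ in $L^2$, it suffices to treat almost every $t$.

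We use the notation of Section 3. Constants may now depend also on $\theta,\tau,T'$ and, if $T'=T$, on a lower bound for $\varepsilon(T)$.

### Step 1. A local bound on the dissipation

Under (L), (19) holds with $\kappa(r)=Cr$. Taking $r$ to be a small multiple of $\sqrt{\varepsilon(t)}$ gives the classical inequality of Glaeser:
$$
|m'|\le C\sqrt\varepsilon\quad\text{on }[\tau/2,T'].\tag{22}
$$
If $T'=T$, this argument applies away from $T$. Near $T$, (22) holds because $\varepsilon$ is bounded below there.

Since $\varepsilon\ell\le C\sqrt\varepsilon$, Young's inequality gives
$$
\chi\sqrt\varepsilon\,\Lambda\le\gamma\chi^2Z^2+C_\gamma\sqrt\varepsilon\qquad(\gamma>0,\ 0\le\chi\le2).\tag{23}
$$
So (17), (11) and (22) imply $Y'+\frac12Z^2\le C\sqrt\varepsilon$ on $[\tau/2,T']$.

Fix $t_0\in[\tau,T']$ and put $r=c\sqrt{\varepsilon(t_0)}$. By (22), $\sqrt\varepsilon$ is uniformly Lipschitz on $[\tau/2,T']$. For a small fixed $c>0$, the interval $[t_0-2r,t_0]$ therefore lies in $[\tau/2,T']$, and on it $\frac14\le\varepsilon/\varepsilon(t_0)\le4$.

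On this interval let $\chi=(t-t_0+2r)/r$. By (16), $|(\chi^2)'Y|\le C\chi\sqrt\varepsilon\,\Lambda$. Hence (23) gives
$$
(\chi^2Y)'+\tfrac14\chi^2Z^2\le Cr .
$$
Integrate, and use $Y(t_0)\ge-Cr^2$ and $r\ell(t_0)\le C$. We obtain
$$
\int_{t_0-r}^{t_0}Z^2\,dt\le Cr^2,\qquad\int_{t_0-r}^{t_0}\Lambda^2\,dt\le Cr.\tag{24}
$$

### Step 2. A higher-order inequality

Let $U(t)\in X^*$ be the functional $\eta\mapsto\int v\eta$, and put
$$
P=\tfrac12\|U'\|_*^2+N .
$$
We claim that, for $t_1<t_2$ in a subset of $[\tau/2,T']$ of full measure,
$$
P(t_2)\le P(t_1)+C\int_{t_1}^{t_2}\Lambda^2\,dt.\tag{25}
$$

For small $s>0$, write $\phi^+=\phi(\cdot+s)$ and $D\phi=(\phi^+-\phi)/s$. Let $(\cdot,\cdot)_0$ be the inner product of $L^2(\mu_0)$.

Equation (12) reads $U'+Af=Q$, where $\langle Q,\eta\rangle=\int(\nabla u+m\nabla\Pi-vb)\cdot\nabla\eta$. Thus
$$
(DU)'+A\,Df=DQ-(DA)f^+ .
$$
By (L) and (14), the right side has norm at most $C(\|Du\|_{H^1}+\Lambda^+)$ in $X^*$. So (8) gives
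$$
\frac12\frac d{dt}\|DU\|_*^2+\langle DU,Df\rangle\le C\|DU\|_*\big(\|DU\|_*+\|Du\|_{H^1}+\Lambda^+\big).\tag{26}
$$

The density of $DU$ with respect to $\mu_0$ is
$$
D(Jv)=J\,Du+k,\qquad k:=(DJ)v^+-J\,Dm .
$$
Here $|k|\le C$. As $DU$ annihilates constants, the mean of $Du$ is bounded. Hence $\|Du\|_{H^1}\le C(1+\|\nabla Du\|)$. Moreover,
$$
\langle DU,Df\rangle=\int Du\,Df+(k,Df)_0 .
$$

By (2), $Df=-\Delta Du-(D\Delta)u^++D\xi$. Monotonicity gives $Du\,D\xi\ge0$. The operators $D\Delta:H^2\to L^2$ are uniformly bounded, since $g\in C^1([0,T];C^1)$. Therefore
$$
\int Du\,Df\ge\|\nabla Du\|^2-C\|Du\|\Lambda^+ .
$$
Insert this in (26), and absorb the terms containing $\nabla Du$:
$$
\frac12\frac d{dt}\|DU\|_*^2+(k,Df)_0\le C\big(\|DU\|_*^2+(\Lambda^+)^2\big).\tag{27}
$$

Write $f=q+\tilde f$. Take $t_1,t_2<T$ to be Lebesgue points of $U'\in L^2(0,T;X^*)$ and of $\tilde f\in L^2(0,T;H^1)$. We integrate (27) over $(t_1,t_2)$ and let $s\downarrow0$.

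The first term tends to $[\frac12\|U'\|_*^2]_{t_1}^{t_2}$. The limit of the right side is at most $C\int_{t_1}^{t_2}\Lambda^2dt$, because $\|U'\|_*\le\|j\|\le C\Lambda$. It remains to treat $(k,Df)_0$. Note that $k\to J(hv-m')$ in $L^2$, uniformly on compact subintervals of $[0,T)$.

*The part with $q$.* The integral of $(k,Dq)_0$ tends to the time integral of $q'\int(hv-m')$. By (13) and (22),
$$
\Big|q'\int(hv-m')\Big|\le C\,\frac{|m'|}\varepsilon\,(\varepsilon+|m'|)\le C\le C\Lambda^2 .
$$

*The part with $\tilde f$.* Summation by parts gives
$$
\int_{t_1}^{t_2}(k,D\tilde f)_0\,dt=\Big[\frac1s\int_t^{t+s}(k,\tilde f)_0\Big]_{t=t_1}^{t=t_2}-\int_{t_1}^{t_2}(Dk,\tilde f^+)_0\,dt .
$$
The bracket tends to $N(t_2)-N(t_1)$. In the last term,
$$
Dk=(D^2J)v^{++}+(DJ)(Dv)^+-D(J\,Dm).
$$
By (L), $\partial_tJ$ and $m'$ are Lipschitz in time, so the first and third summands are bounded. Also, $DJ$ is bounded in $C^1(M)$. Hence
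$$
|(Dk,\tilde f^+)_0|\le C\big(1+\|(Du)^+\|_{H^{-1}}\big)\|\tilde f^+\|_{H^1}.
$$
By (14), the time integral of the right side has limit at most $C\int_{t_1}^{t_2}\Lambda^2dt$. This proves (25).

### Step 3. A bound that is pointwise in time

By (12), (14) and (11),
$$
\big|\|U'\|_*-Z\big|^2\le\|j-\nabla z\|^2\le C\varepsilon\Lambda .
$$
By (16) and (22), $|N|\le C\sqrt\varepsilon\,\Lambda$. So (23) yields
$$
\tfrac18Z^2-C\sqrt\varepsilon\le P\le2Z^2+C\sqrt\varepsilon .
$$
Take $t_2=t_0$ in (25) and average over $t_1\in(t_0-r,t_0)$. By (24), $P(t_0)\le Cr$. Consequently,
$$
Z\le C\varepsilon^{1/4},\qquad\Lambda\le C\qquad\text{a.e. on }[\tau,T'].\tag{28}
$$
By (14), $w-q$ is bounded in $H^1$ and $u$ is bounded in $H^2\subset C^{1/2}$ on this interval.

### Step 4. Proof of (5)

Combining (10) with Trudinger's inequality is a known route to separation in two dimensions [MZ, GGM]. Here we centre the estimate at $q$ and use the smallness of $Z$.

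Fix a time at which (2), (13), (14) and (28) hold. Put $a=\operatorname{artanh}u=\xi/\theta$ and $a_0=\operatorname{artanh}m=q/\theta$. By (10), (7) and $\sqrt\ell\,Z\le C$,
$$
\|a-a_0\|_p\le C\big(|\bar f-q|+\|W\|_\infty+\sqrt p\,Z\big)\le C\big(1+\sqrt{p/\ell}\,\big).
$$

Let $x$ be a point with $\delta:=1-|u(x)|>0$. On a ball $\mathcal B$ of radius $c\delta^2$ about $x$, the Hölder bound gives $|u-u(x)|\le\delta/2$, and therefore $|a-a(x)|\le1$. Take $p=2+\log(1/\delta)$. Since $|\mathcal B|\ge c'\delta^4$, we have $|\mathcal B|^{-1/p}\le C$. Thus $y:=|a(x)-a_0|$ satisfies
$$
y\le1+|\mathcal B|^{-1/p}\|a-a_0\|_p\le C\big(1+\sqrt{p/\ell}\,\big).
$$

Now $\log(1/\delta)\le2|a(x)|\le2y+2a_0$, and $2a_0\le\ell$. So $p/\ell\le3+2y$. It follows that $y\le C(1+\sqrt y)$, and hence $y\le C$.

We have shown that $\|\operatorname{artanh}u-\operatorname{artanh}m\|_\infty\le C$. The functions $\log(1\pm\tanh)$ are Lipschitz on $\mathbb R$, so (5) follows.

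### Step 5. Proof of (6)

Let $\rho=(1-u)/(1-m)$, which has mean $1$. We have $1-u=(1+u)e^{-2\xi/\theta}$ and $\xi=z+W+\Delta u$. Therefore
$$
\log\rho=-\frac2\theta\,\Pi+c_0+\zeta,
$$
where
$$
c_0=\frac2\theta(q-\bar z),\qquad\zeta=\log\frac{1+u}{1+m}-\frac2\theta\big(z-\bar z+W-\Pi+\Delta u\big).
$$
The number $c_0$ is bounded. The terms in $\zeta$ are estimated as follows.

- By (5), the logarithm is bounded in absolute value by $C|v|$, and $\|v\|\le C\sqrt\varepsilon$.
- By (28), $\|z-\bar z\|\le C\varepsilon^{1/4}$.
- By (11), $\|W-\Pi\|\le C\varepsilon$.
- By (10), (13) and (28), $\|\Delta u\|^2\le\|\nabla f\|\|\nabla u\|\le C\sqrt\varepsilon$.

Thus $\|\zeta\|\le C\varepsilon^{1/4}$. Since $\log\rho$, $\Pi$ and $c_0$ are all bounded,
$$
\|\rho-e^{c_0}e^{-2\Pi/\theta}\|\le C\varepsilon^{1/4}.
$$
Taking means gives $|1-e^{c_0}\,\overline{e^{-2\Pi/\theta}}|\le C\varepsilon^{1/4}$. The last two estimates give (6). ∎

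## 6. Consequences and examples

**Continuation through a critical time.** Suppose that $|m(t_*)|=1$ and $|m|<1$ at all other times, which is the situation in the question of [CE, Section 8]. Under (H), the solution always continues uniquely through $t_*$, for both potentials. It also forgets its initial datum. Indeed $u(t_*)\equiv m(t_*)$, so by (3) all solutions with the same mass and the same $\theta$ agree on $[t_*,T]$.

**Condition (B) matters even for smooth flows.** Take concentric spheres of radius $R(t)$, with $V=(R'/R)x$ and $b=0$. Then $m(t)=m(0)R(0)^2/R(t)^2$, so every smooth $m:[0,T]\to(0,1]$ occurs. Choose
$$
1-m(t)=\exp\big(-|t-t_*|^{-\alpha}\big),\qquad\alpha>0 .
$$
The logarithmic problem has a unique solution for every $\alpha$. It is a CE-solution if and only if $\alpha<1/2$.

**Pure initial phase.** Let $u_0\equiv\pm1$. Under (H), the obstacle problem is solvable if and only if $|\Gamma(t)|\ge|\Gamma_0|$ for all $t$. The logarithmic problem has a CE-solution if and only if this inequality holds and $\log(|\Gamma(t)|-|\Gamma_0|)\in L^2(0,T)$.

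**A correction.** Proposition 5.16(c) of [CE] asserts that the obstacle problem has no solution if $|m(0)|<1$ and $|m|=1$ on an interval. This conflicts with Theorem 1(b), and it is false. On the spheres above, let $m$ increase to $1$ and then stay there. Then $u=m(t)$ and $w=-m(t)$ satisfy (1) and (2) with $\theta=0$.

The argument in [CE] shows that the area is constant on the interval, but that constant need not equal $|\Gamma_0|$. Theorem CE does not depend on this assertion.
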